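# Clustering of correlated networks without the weak-clustering assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniformly random simple graph with a prescribed number of edges between every two degree classes. We give explicit formulas for its clustering characteristics and prove error bounds that hold for every realizable choice of these numbers. The results cover strong clustering, hubs far above the structural cutoff, and dense graphs. We also prove that the number of triangles exceeds an explicit value by at most a fluctuation of Poisson size. This gives a significance test for clustering that needs no sampling.

The clustering of a network is informative only in comparison with a null model. A standard null model keeps the degrees and the joint distribution $P(k,k')$ of the degrees at the ends of an edge, and is otherwise maximally random. Dorogovtsev [1] derived the clustering of this ensemble by a counting argument, which he restricted to large, weakly clustered graphs. That argument gives no error estimate and no information on fluctuations.

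Other work has treated neighboring ensembles. Loops have been counted in correlated hidden-variable models, whose edges are independent [2,3]. There are rigorous results for colored configuration models with bounded degrees [4], for uniform graphs with power-law degrees and no prescribed correlations [5], and for regular graphs [6–8]. For empirical $P(k,k')$, the ensemble is studied by sampling [9,10]. We know of no earlier estimate of its clustering that is valid for all $P(k,k')$.

In this paper we prove two such estimates, Eqs. (4) and (5). They imply that the relative error of our formula vanishes whenever it predicts a diverging number of triangles per vertex. They also determine the mean clustering of every sparse network whose largest degree is $o(N)$, whatever its correlations.

Let the graph have $N$ vertices, mean degree $\overline k\ge1$, largest degree $K$ and adjacency matrix $A$. Let $V_k$ be the set of the $n_k$ vertices of degree $k$, and put
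$$e_{kq}=\sum_{u\in V_k,\,x\in V_q}A_{ux}=\overline kN\,P(k,q).$$
The ensemble consists of all simple graphs with given sets $V_k$ and numbers $e_{kq}$, taken with equal probability. We assume only that it is nonempty, and write $\mathbb E$ for its average. Define the densities and the *overlap* of a class by
$$p_{kq}=\frac{e_{kq}}{n_kn_q},\qquad \omega_k=\frac1k\sum_q n_qp_{kq}^2\le\max_q p_{kq}.\tag{1}$$
Roughly, $\omega_k$ is the fraction of neighbors shared by two vertices of degree $k$.

The *type* of a triangle is the multiset $\tau=\{k,q,r\}$ of the degrees at its corners. Let $T_\tau$ count the triangles of type $\tau$. For weights $w_\tau\ge0$ put $T[w]=\sum_\tau w_\tau T_\tau$, and let $T=T[1]$. The three usual characteristics have this form:

(i) For the local clustering $C(k)$, $w_\tau$ is the multiplicity of $k$ in $\tau$ divided by $n_kk(k-1)/2$.

(ii) For the mean clustering $\overline C$, $w_\tau=\frac2N\sum_{k\in\tau}\frac1{k(k-1)}$, summed over the three corners.

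(iii) For the clustering coefficient $C$, $w_\tau=6/\sum_kn_kk(k-1)$.

For distinct $k,q,r$ define
$$\begin{aligned}
\lambda_{kqr}&=\frac{e_{kq}e_{qr}e_{rk}}{n_kn_qn_r},&\lambda^+_{kqr}&=\lambda_{kqr},\\
\lambda_{kkr}&=\frac{e_{kk}e_{kr}(e_{kr}-1)}{2n_k(n_kn_r-1)},&\lambda^+_{kkr}&=\frac{e_{kk}e_{kr}(e_{kr}-1)}{2n_k(n_k-1)n_r},\\
\lambda_{kkk}&=\frac{e_{kk}(e_{kk}-2)(e_{kk}-4)}{6(n_k+1)(n_k^2-n_k-4)},&\lambda^+_{kkk}&=\frac{e_{kk}(e_{kk}-2)(e_{kk}-4)}{6(n_k+1)(n_k-1)(n_k-2)} .
\end{aligned}\tag{2}$$
Types that contain degree 1 or have a zero numerator cannot occur, and we omit them throughout. For the other types the denominators are positive. Put
$$\theta_\tau=\lambda_\tau\prod_{j\in\tau}\Big(1-\frac1j\Big),\qquad \Theta[w]=\sum_\tau w_\tau\theta_\tau,\qquad \Lambda^+[w]=\sum_\tau w_\tau\lambda^+_\tau,\tag{3}$$
and write $\Theta=\Theta[1]$, $\Lambda^+=\Lambda^+[1]$.

Our first result is that *for every ensemble and all weights*
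$$\mathbb E\,T[w]\le\Lambda^+[w],\qquad \mathbb E\big(T[w]-\Lambda^+[w]\big)_+^2\le30\,\Lambda^+[w^2],\tag{4}$$
where $t_+=\max(t,0)$.

Our second result is two-sided. *There are absolute constants $c_0,c>0$ with the following property. Let $\mathcal S$ be any set of degrees that contains every $j$ with $n_j\ge2$ and $\omega_j>c_0$. Let $N_{\mathcal S}$ be the number of vertices with degree in $\mathcal S$. Then, for every ensemble and all weights,*
$$\mathbb E\big|T[w]-\Theta[w]\big|\le c\sqrt{(1+N_{\mathcal S})\,\Theta[w^2]}+c\sum_\tau w_\tau\theta_\tau\varepsilon_\tau,\tag{5}$$
*where*
$$\varepsilon_\tau=\sum_{j\in\tau,\ j\notin\mathcal S}\frac{\omega_j+p_{jq}+p_{jr}+1/n_j}{j}.$$
In the last sum, $q$ and $r$ are the degrees at the two corners other than $j$.

Below, $\lesssim$ and $\asymp$ hide absolute constants only. From Eq. (2) and $\sum_qn_qp_{jq}=j$,
$$\theta_\tau\asymp\lambda_\tau\asymp\lambda_\tau^+\asymp n_kn_qn_r\,p_{kq}p_{qr}p_{rk},\qquad\sum_{\tau\ni j}\lambda_\tau\lesssim n_jj^2.\tag{6}$$
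Also $0\le\lambda_\tau^+-\lambda_\tau\le2\lambda_\tau/n_k$ when the degree $k$ is repeated. We prove Eqs. (4) and (5) in six steps.

**(i)** We first resample two vertices $u\ne v$ of equal degree $j$. This is the Curveball trade [11], restricted to equal degrees as are the swaps of Ref. [12]. For $x\notin\{u,v\}$ put
$$\delta_x=A_{ux}-A_{vx},\qquad s_x=A_{ux}+A_{vx},\qquad D=\{x:s_x=1\}.$$
Each of $u,v$ has the same number $m$ of neighbors in $D$. The difference $j-m$ equals $A_{uv}$ plus the number of common neighbors.

Let $\mathbb E_{uv}$ be the average conditional on $A_{uv}$, on all $s_x$, and on all entries not involving $u$ or $v$. Every division of $D$ into two halves gives a graph of the ensemble. So, conditionally, $\delta$ is a uniform balanced sign vector on $D$.

A *kernel* is an array $b_{xy}$, with $x\ne y$ outside $\{u,v\}$, that is fixed by this conditioning. Let $\sum_D$ run over ordered pairs of distinct vertices of $D$, and let $\|b\|^2=\sum_Db_{xy}^2$. The form $Q=\sum b_{xy}\delta_x\delta_y$ satisfies
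$$\mathbb E_{uv}Q=-\frac{\sum_Db_{xy}}{2m-1},\qquad \mathrm{Var}_{uv}Q\le\tfrac{16}3\|b\|^2,\tag{7}$$
$$\mathrm{Var}_{uv}Q\le16\,\mathbb E_{uv}\sum b_{xy}^2(A_{ux}A_{uy}+A_{vx}A_{vy}).\tag{8}$$

Indeed, products of two and of four distinct signs have means $\mu_2=-1/(2m-1)$ and $\mu_4=3/[(2m-1)(2m-3)]$. The variance vanishes for $m\le1$. For $m\ge2$, symmetrize $b$ and subtract its orthogonal projection onto the arrays $z_x+z_y$, whose forms are constant. The remainder $b'$ has zero row sums and $\|b'\|\le\|b\|$. Sorting the terms of the square by their shared indices gives
$$\mathrm{Var}_{uv}Q=2(1-2\mu_2+\mu_4)\|b'\|^2\le\tfrac{16}3\|b\|^2.$$
Equation (8) follows because two vertices of $D$ lie in the same half with probability $(m-1)/(2m-1)\ge1/3$.

**(ii)** Next we turn resampling into a fluctuation bound, in the manner of Chatterjee's method of exchangeable pairs [13]. Sums over $u<v$ will always run over pairs of equal degree $j$. Suppose that $F=M+\xi$, where $M=\sum_{u<v}M_{uv}$ and $\mathbb E_{uv}M_{uv}=0$. Put
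$$\mathcal V(M)=\sum_{u<v}n_j\,\mathbb EM_{uv}^2,\qquad\mathcal E(F)=\sum_{u<v}\frac{\mathbb E\,\mathrm{Var}_{uv}F}{n_j},\qquad\sigma^2=\sqrt{\mathcal V\mathcal E}.$$
For any 1-Lipschitz function $\varphi$, the Cauchy–Schwarz inequality gives
$$\mathbb E[M\varphi(F)]=\sum_{u<v}\mathbb E\big[M_{uv}\big(\varphi(F)-\varphi(\mathbb E_{uv}F)\big)\big]\le\sigma^2 .$$
Consequently
$$\mathbb EF_+^2\le\sigma^2\ \text{ if }\xi\le0,\qquad\mathbb E|F|\le\sigma+\mathbb E|\xi|\ \text{ always}.\tag{9}$$
For the first bound take $\varphi(t)=t_+$. For the second, let $\varphi$ truncate $t$ to $[-a,a]$, use $|t|\le t\varphi(t)/a+a/4$, and let $a\to2\sigma$.

Under resampling, the only part of $T[w]$ that varies is $\frac14\sum w_\tau A_{xy}\delta_x\delta_y$, where $\tau$ is the type of $\{u,x,y\}$. By Eq. (8), $\mathrm{Var}_{uv}T[w]\le2\,\mathbb E_{uv}(t_u+t_v)$, where $t_u$ counts the triangles at $u$ with weights $w^2$. Hence
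$$\mathcal E(T[w])\le6\,\mathbb E\,T[w^2].\tag{10}$$

**(iii)** We now write $T_\tau$ exactly as a constant plus quadratic forms. Let
$$Q_j^{qr}[b]=\sum_{u<v\in V_j}\ \sum_{x\in V_q,\,y\in V_r}b_{xy}\delta_x\delta_y,$$
with $u,v,x,y$ distinct. Let $d_x$ and $a_x$ be the numbers of neighbors of $x$ in $V_k$ and $V_r$, and let $(t)_i$ be the falling factorial. Every identity below is an instance of
$$|W|\sum_{u\in W}\alpha_u\beta_u=\sum_{u\in W}\alpha_u\sum_{u\in W}\beta_u+\sum_{u<v\in W}(\alpha_u-\alpha_v)(\beta_u-\beta_v).\tag{11}$$

For distinct $k,q,r$, put $S=\sum_{x\in V_k,y\in V_q}A_{xy}a_xa_y$ and $U=\sum_{V_q}d_xa_x$. Then
$$\begin{aligned}
n_rT_\tau&=S+Q_r^{kq}[A_{xy}],\\
n_kS&=e_{kr}U+Q_k^{qr}[a_x],\\
n_qU&=e_{kq}e_{qr}+Q_q^{kr}[1].
\end{aligned}\tag{12}$$

For $\tau=\{k,k,r\}$, put $n=n_k$ and $e=e_{kr}$. With sums over $V_k$, put $S=\sum A_{xy}a_xa_y$, $U=\sum d_xa_x$, $Z=\sum d_x(a_x)_2$ and $Y=\sum(a_x)_2$. Also put $Y'=\sum_{V_r}(d_x)_2$. Then
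$$\begin{aligned}
2n_rT_\tau&=S+Q_r^{kk}[A_{xy}],\\
(n-1)S&=(e-1)U-Z+Q_k^{kr}[a_x],\\
nU&=e_{kk}e+Q_k^{kr}[1],\\
nZ&=e_{kk}Y+Q_k^{kr}[a_u+a_v-1],\\
nY+Y'&=e(e-1)+Q_k^{rr}[1],\\
Y+n_rY'&=e(e-1)+Q_r^{kk}[1].
\end{aligned}\tag{13}$$

For $\tau=\{k,k,k\}$, put $n=n_k$, $e=e_{kk}$ and $Q=Q_k^{kk}$. With sums over $V_k$, put $S=\sum A_{xy}(d_x-1)(d_y-1)$, $Y=\sum(d_x)_2$ and $Z=\sum(d_x)_3$. Then
$$\begin{aligned}
6(n-2)T_\tau&=S+Q[A_{xy}],\\
(n-1)S&=(e-4)Y-2Z+Q[d_x-s_x],\\
(n+1)Y&=e(e-2)+Q[1],\\
nZ+2S&=(e-4)Y+Q[d_u+d_v-2].
\end{aligned}\tag{14}$$

In each application of Eq. (11), $W$ is the resampled class with any fixed vertices $x,y$ removed. The choices are as follows.

- For the first lines, take $\alpha_u=A_{ux}$, $\beta_u=A_{uy}$ and sum over adjacent $x,y$. Summing over all $x\ne y$ instead gives the lines with $Y$ on the left.
- For the second lines of Eqs. (12) and (13), take $\alpha_u=A_{ux}$, $\beta_u=a_u$, multiply by $a_x$ and sum over $x$. In Eq. (14), take $\beta_u=d_u-A_{ux}$ and multiply by $d_x-1$, which equals $d_x-s_x$ on $D$.
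- For the lines with $U$ on the left, take $\alpha_u=d_u$, $\beta_u=a_u$. For the fourth line of Eq. (13), take $\alpha_u=d_u$, $\beta_u=(a_u)_2$.
- For the last line of Eq. (14), take $\alpha_u=A_{uy}$, $\beta_u=(d_u-A_{uy})_2$ and sum over $y$.

Rescale the first three lines of each system so that they form a chain,
$$T_\tau=X_0=X_1+Q_1,\qquad X_1=X_2-\tilde Z+Q_2,\qquad X_2=\lambda_\tau^++Q_3.\tag{15}$$
Here $X_1,X_2\ge0$. In the three cases, respectively,
$$\tilde Z=0,\qquad \tilde Z=\frac{Z}{2n_r(n-1)},\qquad \tilde Z=\frac{Z}{3(n-1)(n-2)}.$$
We call $Q_1,Q_2,Q_3$ the *main* forms. Their resampled degrees $j_1,j_2,j_3$ are the three corners of $\tau$. By inspection, the kernel of $Q_i$ satisfies $0\le b\le1/n_j$, where $j=j_i$.

Let $\Delta_i$ be obtained from $Q_i$ by replacing $\delta_x\delta_y$ with $A_{ux}A_{uy}+A_{vx}A_{vy}$. Then
$$0\le X_{i-1}-\Delta_i\le5X_{i-1}/n_j.\tag{16}$$
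Indeed, $\Delta_i/X_{i-1}=1-1/n_j$ in Eq. (12). In Eq. (13) the three ratios are $\frac{n_r-1}{n_r}$, $\frac{n-2}{n-1}$ and $\frac{n-2}n$. In Eq. (14) they are $\frac{n-3}{n-2}$, a number between $\frac{n-4}{n-1}$ and $\frac{n-3}{n-1}$, and $\frac{n-3}{n+1}$.

Solving Eqs. (13) and (14) for $Z$ gives $\tilde Z=\lambda_\tau^+-\lambda_\tau+Q_*$, where, respectively,
$$\begin{aligned}
Q_*&=\frac{Q_k^{kr}[a_u+a_v-1]+\frac{e_{kk}}{nn_r-1}\big(n_rQ_k^{rr}[1]-Q_r^{kk}[1]\big)}{2n(n-1)n_r},\\
Q_*&=\frac{(n-1)Q[d_u+d_v-2]-2Q[d_x-s_x]+\frac{(n-3)(e-4)}{n+1}Q[1]}{3(n-1)(n-2)(n^2-n-4)}.
\end{aligned}\tag{17}$$
For distinct degrees, $Q_*=0$. We call the summands of $Q_*$ *auxiliary* forms. Their kernels satisfy $|b|\lesssim1/n_j$.

Every kernel is a constant, or a constant times a sum of entries $A_g$. Each pair $g$ differs from $ux,vx,uy,vy$ and involves at most one further vertex. For auxiliary kernels we need this only for $x,y\in D$, where
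$$a_u+a_v-1=\sum_{z\in V_r\setminus\{y\}}s_z,\qquad d_u+d_v-2=2A_{uv}+\sum_{z\in V_k\setminus\{u,v,x,y\}}s_z.$$

Let $\hat b$ be $|b|$ with each $A_g$ replaced by its density, and let $q,r$ now denote the degrees of $x,y$. Define the *mass* of a form as $\sum_{u<v}\sum_{x,y}\hat b\,p_{jq}p_{jr}$. For main forms, $\hat b\lesssim p_{qr}/n_j$. For the three forms in the first line of Eq. (17), $\hat b$ is at most of order $p_{kr}/n^2$, $p_{kk}/(nn_r)$ and $p_{kk}/(nn_r^2)$. In the second line, $\hat b\lesssim p_{kk}/n^2$. By Eq. (6),
$$\text{mass}\lesssim\lambda_\tau\ \text{ for main forms},\qquad\text{mass}\lesssim\lambda_\tau/n_j\ \text{ for auxiliary forms}.\tag{18}$$

**(iv)** We can now prove Eq. (4). By Eq. (7), each form splits as $Q=M-R$. Here $M$ is a sum of conditionally centered terms, as in step (ii), and
$$R=\sum_{u<v}\frac{\sum_Db_{xy}}{2m-1}.$$
For main forms $R\ge0$. Since also $\tilde Z\ge0$, Eq. (15) gives
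$$\mathbb EX_0\le\mathbb EX_1\le\mathbb EX_2\le\lambda_\tau^+,\qquad \mathbb E\tilde Z\le\lambda_\tau^+.\tag{19}$$
This proves the first inequality in Eq. (4).

Moreover, $T[w]-\Lambda^+[w]=M+\xi$ with $\xi\le0$ and $M=\sum_{i=1}^3\sum_\tau w_\tau M_{\tau,i}$. For fixed $i$, kernels of different types have disjoint supports, because the degrees of $u,x,y$ determine the type. Equations (8), (16) and (19), with $b\le1/n_j$, give
$$\mathcal V\Big(\sum_\tau w_\tau M_{\tau,i}\Big)\le16\sum_\tau w_\tau^2\,\mathbb E\Delta_{\tau,i}\le16\Lambda^+[w^2].$$
So $\mathcal V(M)\le144\Lambda^+[w^2]$. By Eq. (10), $\mathcal E\le6\Lambda^+[w^2]$. Since $12\sqrt6<30$, Eq. (9) completes the proof.

**(v)** For Eq. (5) we need two probability estimates, in the spirit of the switching method [14]. For a set $H$ of vertex pairs, let $\Pr(H)$ be the probability that all of them are edges, and let $1_H$ be the indicator of this event.

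Let $ux\notin H$, with $u\in V_k$ and $x\in V_q$. Suppose that $H\cup\{ux\}$ touches at most $8+n_j/2$ vertices of each class $V_j$. Then
$$\Pr(H\cup\{ux\})\le c_1p_{kq}\Pr(H),\qquad c_1=342.\tag{20}$$

To see this, take an untouched $v\in V_k$ and condition as in step (i). If $x\notin D$, then $A_{ux}=A_{vx}$. If $x\in D$, the event $H$ assigns some other vertices of $D$ to $u$ and none to $v$. So $x$ is at least as likely to go to $v$ as to $u$. Thus $\Pr(H\cup\{ux\})\le\Pr(H\cup\{vx\})$. The other end of the edge can be moved in the same way.

Counting the original position, the two ends have $f_k\ge n_k/16$ and $f_q\ge n_q/16$ allowed positions. At least $\frac34f_kf_q$ ordered pairs of positions consist of distinct vertices, and at most $e_{kq}$ of these are edges. Averaging over them proves Eq. (20). In particular, for $H$ on at most five vertices, $\Pr(H)$ is at most a constant times the product of the densities of its pairs.

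The second estimate shows that $m$ is close to $j$ when the overlap is small. Set $c_0=1/(10c_1^2)$. Let $u,v\in V_j$ with $\omega_j\le c_0$, and let $H$ together with $u,v$ touch at most five vertices. Write $j-m=\kappa+h$. Here $h$ counts the untouched common neighbors of $u,v$, while $\kappa\le4$ counts the touched ones and the edge $uv$. We claim that
$$\mathbb E\Big[1_H1_{m\ge1}\frac{j-m}m\Big]\lesssim\mathbb E\Big[1_H\Big(\omega_j+\frac\kappa j\Big)\Big],\qquad\mathbb E\Big[\frac{1_H1_{m\ge1}}m\Big]\lesssim\frac{\Pr(H)}j.\tag{21}$$
The second bound follows from the first, because $j/m=1+(j-m)/m$.

Equation (20) gives $\mathbb E[1_Hh]\le c_1^2j\omega_j\Pr(H)$. If $j<40$ or $m\ge j/2$, then $(j-m)/m\le40(\kappa+h)/j$, which suffices. Otherwise $h\ge0.4j$ and $(j-m)/m\le j$.

For this last case put $t=\lceil j/10\rceil$. Consider sequences of $t$ distinct untouched common neighbors, with at most $\lceil n_q/2\rceil$ from each class $V_q$. After $i$ choices at most $2i$ vertices are barred, so there are at least $(j/5)^t$ such sequences when $h\ge0.4j$. By Eq. (20), the mean of their number times $1_H$ is at most $(c_1^2j\omega_j)^t\Pr(H)$. Therefore
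$$\Pr(H,\ h\ge0.4j)\le(5c_1^2\omega_j)^t\Pr(H)\le10c_1^2\,\omega_j\,2^{-t}\Pr(H).$$
Since $j2^{-j/10}$ is bounded, Eq. (21) follows.

**(vi)** Finally we prove Eq. (5). Put $X_1'=X_1$, $X_2'=X_2-\tilde Z$ and $X_3'=\lambda_\tau^+$, so that $Q_i=X_{i-1}-X_i'$. Put $\gamma_i=1-1/j_i$ and $G_i=X_{i-1}-\gamma_iX_i'$. Then
$$T_\tau-\theta_\tau=G_1+\gamma_1G_2+\gamma_1\gamma_2\Big(G_3-Q_*-\frac{\lambda_\tau^+-\lambda_\tau}{j_3}\Big).\tag{22}$$
The last fraction is zero for distinct degrees. Otherwise $j_3$ is the repeated degree, and the fraction is at most $2\lambda_\tau/(j_3n_{j_3})$.

Suppose first that $j=j_i\notin\mathcal S$. Using $2(A_{ux}A_{uy}+A_{vx}A_{vy})=s_xs_y+\delta_x\delta_y$, we find
$$G_i=\Big(1-\frac1{2j}\Big)M_i+\frac{X_{i-1}-\Delta_i}j+\frac1{2j}\sum_{u<v}\Big[{\sum}'b_{xy}s_xs_y-\frac{2(j-m)}{2m-1}\sum_Db_{xy}\Big].\tag{23}$$
The primed sum runs over the pairs in which $x$ or $y$ is a common neighbor of $u$ and $v$. If $n_j=1$, the sum over $u<v$ is empty.

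By Eqs. (16) and (19), the second term has mean $\lesssim\lambda_\tau/(jn_j)$. In the two remaining sums, expand $b_{xy}s_xs_y$ into indicators $1_H$, using $1_{x,y\in D}\le s_xs_y1_{m\ge1}$.

A term of the primed sum requires one more edge, of density $p_{jq}$ or $p_{jr}$. By Eqs. (18) and (20), this sum contributes $\lesssim\lambda_\tau(p_{jq}+p_{jr})/j$.

To the last sum apply Eq. (21). Each contribution to $\kappa$ requires one more edge, of density $p_{jj}$, $p_{jq}$ or $p_{jr}$. This is because the further vertex of a main kernel has the same degree as $y$. Also $p_{jj}/j\le\omega_j+1/n_j$, since $2p_{jj}\le n_jp_{jj}^2+1/n_j$.

Thus, apart from the multiple of $M_i$, the terms of Eq. (23) have mean absolute value $\lesssim\lambda_\tau\varepsilon_\tau$. For an auxiliary form with $j\notin\mathcal S$, Eqs. (18) and (21) give $\mathbb E|R|\lesssim\lambda_\tau/(jn_j)\le\lambda_\tau\varepsilon_\tau$.

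If instead $j\in\mathcal S$, we simply write $G_i=M_i-R_i+X_i'/j$. Here $\mathbb E|X_i'|\lesssim\lambda_\tau$ by Eq. (19).

Now multiply Eq. (22) by $w_\tau$ and sum over types. This gives $T[w]-\Theta[w]=M+\xi$, where $M$ collects all centered parts. For a pair $u,v$, let $B^{uv}$ be the sum of $w_\tau|b|$ over all forms. Only boundedly many forms contribute to each entry, and $n_j|b|\lesssim1$. So Eqs. (18) and (20) give
$$\sum_{u<v}n_j\,\mathbb E\|B^{uv}\|^2\lesssim\Theta[w^2].\tag{24}$$
By Eqs. (7), (10) and (24), $\sigma^2\lesssim\Theta[w^2]$.

Two parts of $\xi$ remain, both from degrees in $\mathcal S$. The first consists of the terms $R$. We have $\sum_DB^{uv}/(2m-1)\le\sqrt2\,\|B^{uv}\|$, and the sum of $1/n_j$ over these pairs is at most $N_{\mathcal S}/2$. By Eq. (24) and the Cauchy–Schwarz inequality, their total has mean $\lesssim\sqrt{N_{\mathcal S}\Theta[w^2]}$.

The second consists of the terms of size $w_\tau\lambda_\tau/j$. By Eq. (6),
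$$\sum_{j\in\mathcal S}\frac1j\sum_{\tau\ni j}w_\tau\lambda_\tau\lesssim\sum_{j\in\mathcal S}\Big(n_j\sum_{\tau\ni j}w_\tau^2\lambda_\tau\Big)^{1/2}\lesssim\sqrt{N_{\mathcal S}\Theta[w^2]}.$$
Equation (9) now yields Eq. (5). ∎

Different choices of $\mathcal S$ give the consequences announced above. Taking all degrees in $\mathcal S$, we obtain for every ensemble
$$\mathbb E|T-\Theta|\lesssim\sqrt{N\Theta}.\tag{25}$$
So $T/\Theta\to1$ whenever $\Theta/N\to\infty$, with no further condition on degrees, density or correlations.

For the mean clustering, and also for $C$ when $\overline k\ge2$, the corresponding weights satisfy
$$\mathbb E\big|T[w]-\Theta[w]\big|\lesssim(\overline kK/N)^{1/5}.\tag{26}$$
Indeed, Eq. (6) gives $\Theta[w]\lesssim1$ and $\Theta[w^2]\lesssim1/N$, so we may assume $\overline kK\le N$. Put $\eta=c_0(\overline kK/N)^{1/5}$ and $\mathcal S=\{j:n_j<K/\eta\}$. Outside $\mathcal S$ we have $p_{jq}\le K/n_j\le\eta$, so $\omega_j\le c_0$ and $\varepsilon_\tau\lesssim\eta$. Separating the degrees below and above any $J>0$ gives $N_{\mathcal S}\le JK/\eta+\overline kN/J$. Hence $N_{\mathcal S}\le2\sqrt{\overline kNK/\eta}$, and Eq. (5) gives Eq. (26).

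In particular, Eq. (26) covers scale-free networks with exponent above 2 and the natural cutoff, for arbitrary correlations. Their clustering need not be weak. As an example, attach $\ell^2$ vertices of degree 2 to a clique of $\ell$ hubs, with $2\ell$ of them at each hub. Then $\overline k$ is bounded and $K\sim3\sqrt N$, while $\overline C\to1$.

For weak clustering one wants a relative error. Suppose that $K=o(N)$, and that each fixed degree is either absent or has $n_j/N$ bounded away from zero. Take the smallest allowed $\mathcal S$. The summand of $\varepsilon_\tau$ is at most $4/j$, and it tends to zero for each fixed $j$. So $\max_\tau\varepsilon_\tau\to0$, and $T[w]/\Theta[w]\to1$ whenever $\Theta[w]^2\gg(1+N_{\mathcal S})\Theta[w^2]$. No structural cutoff is needed.

The two parts of the first term in Eq. (5) are both necessary. For $d$-regular graphs, Eq. (5) gives
$$\mathbb E\big|T-(d-1)^3/6\big|\lesssim d^{3/2}+d^3/N$$
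for all $d\ge2$. For fixed $d$, the limit law of $T$ is Poisson [6], so the square root cannot be improved.

For the factor $N_{\mathcal S}$, join $n$ vertices to every vertex of an $\ell$-clique, with $2\le\ell\le n$. This ensemble contains a single graph, and $T_\tau=\lambda_\tau$. Hence $T-\Theta\ge n(\ell-1)/2\asymp\sqrt{N\Theta}$. So Eq. (25) is sharp at every order of $\Theta$ between $N$ and $N^3$. For $\ell=2$ the formula is off by a factor of two, although $C\sim3/N$. A small clustering coefficient therefore does not guarantee accuracy.

Equations (10)–(12) of Ref. [1] coincide with $\Theta[w]$ on triangles with three distinct degrees. For a type $\{k,k,r\}$, including $r=k$, the two differ by a factor $1+O(1/e_{kr})$. This correction matters in small classes: when $e_{kr}=1$ and $e_{kk}>0$, Ref. [1] predicts triangles of a type that cannot occur. The leading expression is thus Dorogovtsev's. The new content is its corrected form, its proof and range of validity, and the fluctuation bound (4).

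For regular graphs, the limit laws of Refs. [7,8] are finer than our estimates within their ranges. The closest precedent for our method is Cook's use of row shuffling and exchangeable pairs in regular digraphs [15]. A spectral gap for two-row resampling of binary matrices was proved recently [16]; our argument uses no mixing estimate.

To apply Eq. (4) to data, one counts $n_k$ and $e_{kq}$, fixes the weights, and evaluates Eq. (2). For $t>\Lambda^+[w]$,
$$\Pr\big(T[w]\ge t\big)\le\frac{30\,\Lambda^+[w^2]}{(t-\Lambda^+[w])^2}.$$
With $t$ equal to the measured value, this bounds the $p$-value of the hypothesis that degree correlations alone explain $C$, $\overline C$ or a given $C(k)$. It holds at every finite size.

Two limitations remain. (i) The constants in Eq. (5) are not optimized, and our $c_0$ is very small. That equation is mainly an asymptotic tool, while Eq. (4) can be used numerically. (ii) When classes of large overlap dominate and carry only a bounded number of triangles per vertex, we obtain bounds but no asymptotic formula. We also do not determine the variance or the limit law of $T$ in general.

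In summary, the clustering of a maximally random correlated network is given by Eq. (3), with an error controlled by the overlap of neighborhoods for every joint degree distribution. Its excess over $\Lambda^+$ is always at most of Poisson size.
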